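# A short proof of the de Almeida–Thouless criterion for the multi-species SK model with centered Gaussian field

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kim proved that the multi-species Sherrington–Kirkpatrick (SK) model with positive-semidefinite variance profile and centered Gaussian field is replica symmetric exactly when the de Almeida–Thouless (AT) condition holds. We give a short, self-contained proof that does not use the Parisi formula. The AT condition is precisely the inequality needed to compare the model with independent one-species models, each on its own AT line. The Gaussian Poincaré inequality shows that these models exist. The argument also answers a question of Kim about the zero-field model.

## 1. Introduction

### The theorem

Let $\mathscr S$ be a finite set of species. For each $N$, partition $\{1,\dots,N\}$ into sets $I_s$, $s\in\mathscr S$, with $|I_s|/N\to\lambda_s>0$, and put $\Lambda=\operatorname{diag}(\lambda_s)$. Let $\Delta^2$ be a symmetric matrix and $\tau^2$ a vector, both indexed by $\mathscr S$ and with nonnegative entries. Define
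$$
H_N(\sigma)=\frac1{\sqrt N}\sum_{i,j=1}^N J_{ij}\sigma_i\sigma_j+\sum_{i=1}^N h_i\sigma_i,
\qquad
F_N=\frac1N\log\sum_{\sigma\in\{\pm1\}^N}e^{H_N(\sigma)} .
$$
Here the $J_{ij}$ and $h_i$ are independent centered Gaussians, with $\mathbb EJ_{ij}^2=\Delta^2_{ss'}$ and $\mathbb Eh_i^2=\tau_s^2$ for $i\in I_s$, $j\in I_{s'}$.

The letters $z,z'$, with or without indices, denote independent standard Gaussians. For $v\ge0$ let
$$
\psi(v)=\mathbb E\log 2\cosh(\sqrt v z),\qquad
f(v)=\mathbb E\tanh^2(\sqrt v z),\qquad
\gamma(v)=\mathbb E\operatorname{sech}^4(\sqrt v z).
$$
Clearly $f$ is increasing, and $\gamma$ is positive and decreasing. Integration by parts gives $\psi'=(1-f)/2$, so $\psi$ is concave.

On $\mathbb R^{\mathscr S}$ we use a *weighted* inner product, and write
$$
x\cdot y=\sum_s\lambda_sx_sy_s,\qquad A=2\Delta^2\Lambda,\qquad Q(x)=x\cdot Ax .
$$
The matrix $A$ is self-adjoint for this inner product, and $Q\ge0$ if $\Delta^2$ is positive semidefinite. The replica-symmetric functional is
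$$
\mathsf{RS}(p)=\sum_s\lambda_s\psi\big(\tau_s^2+(Ap)_s\big)+\tfrac14Q(\mathbf 1-p),\qquad p\in[0,1]^{\mathscr S}.
$$

Let $T(p)=f(\tau^2+Ap)$, with $f$ applied entrywise. This continuous map of $[0,1]^{\mathscr S}$ into itself preserves the entrywise order $\preceq$. Hence the iterates $T^k(\mathbf 1)$ decrease to its largest fixed point $q^*$. This is the point $q^*$ of [9, Definition 2.4]. Put
$$
\Gamma=\operatorname{diag}\big(\gamma(\tau_s^2+(Aq^*)_s)\big).
$$
With $\rho$ denoting spectral radius, the AT condition is $\rho(\Gamma\Delta^2\Lambda)\le 1/2$, that is, $\rho(\Gamma A)\le1$.

**Theorem.** *Let $\Delta^2$ be positive semidefinite.*

*(a) If $\rho(\Gamma\Delta^2\Lambda)\le1/2$, then $\lim_N\mathbb EF_N=\mathsf{RS}(q^*)=\min\mathsf{RS}$.*

*(b) If $\rho(\Gamma\Delta^2\Lambda)>1/2$, then $\limsup_N\mathbb EF_N<\min\mathsf{RS}$.*

This is Kim's main theorem [9, Theorem 1.1], stated there for irreducible $\Delta^2$. We do not need irreducibility.

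### Previous work

For one species, the criterion was predicted by de Almeida and Thouless [1], and Toninelli [14] proved its necessity. Chen [5] proved sufficiency for a centered Gaussian field. Lopatto [11] proved sufficiency for a deterministic field, and Kusuoka and Nakajima [10] gave a quantitative proof of that result without the Parisi formula.

For several species, the Parisi formula is due to Barra, Contucci, Mingione and Tantari [2] and Panchenko [12]. Bates, Sloman and Sohn [3] and Dey and Wu [6] extended Toninelli's argument.

To our knowledge, Kim's is the only previous proof of (a). It uses a multi-species two-replica bound, which does not cover all overlap vectors. The remaining overlaps are handled through the Parisi formula, the Ghirlanda–Guerra identities, synchronization, the Aizenman–Sims–Starr scheme and a study of the support of Parisi measures. The proof also needs a detailed analysis of the map $T$, including an induction on the number of species.

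### What is new

The new step is a reduction of (a) to one species by a single Gaussian comparison (Section 4.1). It makes all the tools just listed unnecessary. It treats singular $\Delta^2$, vanishing fields and the critical surface along with every other case. We never need uniqueness or continuity of fixed points. We also obtain the following statement, which is posed as an open question after Theorem 1.1 of [9].

**Corollary.** *If $\tau^2=0$, then $\rho(\Gamma\Delta^2\Lambda)\le1/2$ if and only if $\rho(\Delta^2\Lambda)\le1/2$.*

A lower bound by a one-species model was obtained earlier by Bates and Sohn [4] for "balanced" models. Our comparison is centered at $q^*$, gives each species its own temperature and field, and needs no balance condition.

The other steps are streamlined versions of known arguments. We prove them in full, including the one-species case. Besides Gaussian integration by parts, we use only four textbook facts.

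- **Poincaré inequality.** $\operatorname{Var}k(z)\le\mathbb Ek'(z)^2$, with equality only for affine $k$.
- **Gaussian concentration.** If $\Phi_1,\dots,\Phi_r$ are $M$-Lipschitz functions of a standard Gaussian vector, then $\mathbb E\max_j(\Phi_j-\mathbb E\Phi_j)\le M\sqrt{2\log r}$.
- **Chebyshev's association inequality.** An increasing and a decreasing function of one real random variable have nonpositive covariance.
- **Perron–Frobenius.** The spectral radius of a matrix with nonnegative entries is nondecreasing in the entries, and it is an eigenvalue with a nonnegative eigenvector.

## 2. Two lemmas

### Interpolation

The first lemma is Guerra's interpolation [7] with one step of symmetry breaking.

**Lemma 1.** *Let $H,U,V$ be independent centered Gaussian processes on a finite set. Let $C,C_0,C_1$ be the covariances of $H$, $U$ and $U+V$, and let $\mathbb E'$ denote expectation in $V$ only. For $0<m\le1$,*
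$$
\begin{aligned}
\mathbb E\log\sum_\alpha e^{H(\alpha)}\le{}&\frac1m\mathbb E\log\mathbb E'\Big(\sum_\alpha e^{U(\alpha)+V(\alpha)}\Big)^m
+\frac12\max_\alpha\,(C-C_1)(\alpha,\alpha)\\
&+\frac{1-m}2\max_{\alpha,\beta}\,(C_1-C)(\alpha,\beta)+\frac m2\max_{\alpha,\beta}\,(C_0-C)(\alpha,\beta).
\end{aligned}
$$

*Proof.* Put $H^t=\sqrt t\,H+\sqrt{1-t}\,(U+V)$ and
$$
Z=\sum_\alpha e^{H^t(\alpha)},\qquad G_\alpha=\frac{e^{H^t(\alpha)}}Z,\qquad W=\frac{Z^m}{\mathbb E'Z^m},\qquad \bar G_\alpha=\mathbb E'[WG_\alpha].
$$
The function $\varphi(t)=\frac1m\mathbb E\log\mathbb E'Z^m$ has derivative $\sum_\alpha\mathbb E[WG_\alpha\,\partial_tH^t(\alpha)]$ on $(0,1)$.

We integrate by parts. With the denominator of $W$ held fixed, the derivative of $WG_\alpha$ in $H^t(\beta)$ is $WG_\alpha(\mathbf 1_{\alpha=\beta}-(1-m)G_\beta)$. The denominator, which depends on $H$ and $U$ but not on $V$, contributes $-mWG_\alpha\bar G_\beta$. Therefore
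$$
\begin{aligned}
2\varphi'(t)=\mathbb E\,W\Big[&\sum_\alpha G_\alpha(C-C_1)(\alpha,\alpha)+(1-m)\sum_{\alpha,\beta}G_\alpha G_\beta(C_1-C)(\alpha,\beta)\\
&+m\sum_{\alpha,\beta}G_\alpha\bar G_\beta(C_0-C)(\alpha,\beta)\Big].
\end{aligned}\tag{1}
$$
Both $G$ and $\bar G$ are probability vectors, and $\mathbb EW=1$. Integrating over $t$ proves the lemma. ∎

Adding a constant to $C$ changes neither (1) nor the bound. We therefore ignore additive constants in covariances.

### A scalar function

Fix $v\ge0$, and write $q=f(v)$ and $\gamma=\gamma(v)$. For $w\in\mathbb R$, let $b=\max(v,|w|)$ and let $c$ be the point of $[-v,v]$ nearest to $w$. Let $X,X'$ be independent centered Gaussian vectors in $\mathbb R^2$ such that, with $Y=X+X'$,
$$
\operatorname{Cov}X=\begin{pmatrix}v&c\\c&v\end{pmatrix},\qquad
\operatorname{Cov}Y=\begin{pmatrix}b&w\\w&b\end{pmatrix}.\tag{2}
$$
Concretely, $X'=0$ if $|w|\le v$. If $\pm w\ge v$, then $X_2=\pm X_1$, $X_2'=\pm X_1'$ and $\operatorname{Var}X_1'=|w|-v$.

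Let $\mathbb E'$ denote expectation in $X'$, so that $\mathbb E'\cosh Y_1=e^{(b-v)/2}\cosh X_1$. Define a tilted expectation and a function $g=g_v$ by
$$
\mathbb E_w[\,\cdot\,]=\mathbb E\,\frac{\mathbb E'[\,\cdot\,\cosh Y_1]}{\mathbb E'\cosh Y_1},\qquad
g(w)=\mathbb E_w[\tanh Y_1\tanh Y_2].
$$
Let $k$ be smooth with $k'$ and $k''$ bounded. Since $(k\cosh)''-k\cosh=(k''+2k'\tanh)\cosh$, the heat equation gives
$$
\frac{d}{dw}\mathbb E_wk(Y_1)=\mathbb E_w\big[(\tfrac12k''+k'\tanh)(Y_1)\big]\qquad(w>v).\tag{3}
$$

**Lemma 2.** *(i) The function $g$ is $\gamma$-Lipschitz on $\mathbb R$. Also $g(v)=q$, and the right derivative of $g$ at $v$ is $\gamma$.*

*(ii) We have $q\le v\gamma$, with strict inequality if $v>0$.*

*Proof.* (i) The function $g$ is continuous and odd, and $g(v)=q$ by definition. For $|w|<v$, Gaussian integration by parts and Cauchy–Schwarz give
$$
g'(w)=\mathbb E[\operatorname{sech}^2Y_1\operatorname{sech}^2Y_2]\in[0,\gamma].
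$$
For $w>v$, formula (3) with $k=\tanh^2$ gives $g'(w)=\mathbb E_w\operatorname{sech}^4Y_1$, which tends to $\gamma$ as $w\downarrow v$. As functions of $|Y_1|$, $\operatorname{sech}^4Y_1$ decreases and $\cosh Y_1$ increases. So, as in [5, 9], Chebyshev's inequality under $\mathbb E'$ yields
$$
0\le g'(w)\le\mathbb E\operatorname{sech}^4Y_1=\gamma(w)\le\gamma(v).
$$
Oddness covers $w<-v$.

(ii) Apply the Poincaré inequality to $\tanh(\sqrt vz)$, which has mean zero. ∎

## 3. One species

Keep $v\ge0$, $q=f(v)$ and $\gamma=\gamma(v)$. For $0\le a\le1/\gamma$, Lemma 2(ii) gives $v-aq\ge0$. We may therefore define the SK Hamiltonian
$$
K_a(\sigma)=\sqrt{\frac a{2n}}\sum_{i,j=1}^nz_{ij}\sigma_i\sigma_j+\sqrt{v-aq}\,\sum_{i=1}^nz_i\sigma_i,\qquad\sigma\in\{\pm1\}^n .
$$
Up to an additive constant, its covariance is $n\xi(R)$, where
$$
R=R(\sigma^1,\sigma^2)=\frac1n\sum_i\sigma^1_i\sigma^2_i,\qquad \xi(r)=vr+\frac a2(r-q)^2.\tag{4}
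$$

**Proposition 3.** *For $0\le a\le1/\gamma$,*
$$
\lim_{n\to\infty}\frac1n\mathbb E\log\sum_\sigma e^{K_a(\sigma)}=P(a):=\psi(v)+\frac a4(1-q)^2 .
$$

For $v>0$ this is the sufficiency half of Chen's theorem [5]. We prove it directly by the two-replica method of Guerra–Toninelli [8] and Talagrand [13, Chapter 13]; see also [10].

*Proof.* For each of the $n+1$ possible values $u$ of $R$, let
$$
Z_u=\sum_{R(\sigma^1,\sigma^2)=u}e^{K_a(\sigma^1)+K_a(\sigma^2)}.
$$

**Step 1: the cost of an overlap $u\ne q$.** We show that for $0<a\le1/\gamma$,
$$
\frac1n\mathbb E\log Z_u\le2P(a)-\frac12(1-a\gamma)^2(u-q)^2.\tag{5}
$$
Set $w=\xi'(u)=v+a(u-q)$, and take independent copies $(X^i,X'^i)_{i\le n}$ of the vectors in (2). Apply Lemma 1 with $m=1/2$ on the set of pairs with overlap $u$, taking
$$
H=K_a(\sigma^1)+K_a(\sigma^2),\qquad U=\sum_{i\le n}\sum_{j=1}^2X_j^i\sigma_i^j,\qquad V=\sum_{i\le n}\sum_{j=1}^2X_j'^i\sigma_i^j .
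$$

*The three maxima.* Let
$$
\theta(y)=\max_{r\in\mathbb R}\big(yr-\xi(r)\big)=q(y-v)+\frac{(y-v)^2}{2a}.
$$
Then $\theta(v)=0$ and $\theta(w)=wu-\xi(u)$. Two pairs of configurations have four cross overlaps $R_{jk}$, $j,k\in\{1,2\}$. In terms of these,
$$
C=n\sum_{j,k}\xi(R_{jk}),\qquad C_0=n\sum_{j,k}(\operatorname{Cov}X)_{jk}R_{jk},\qquad C_1=n\sum_{j,k}(\operatorname{Cov}Y)_{jk}R_{jk}.
$$
When the two pairs coincide, $R_{11}=R_{22}=1$ and $R_{12}=R_{21}=u$. So the last three terms of Lemma 1, divided by $n$, add up to at most
$$
\big(\xi(1)-b-\theta(w)\big)+\frac{\theta(b)+\theta(w)}2+\frac{\theta(v)+\theta(c)}2
=\xi(1)-b+\frac{\theta(b)+\theta(c)-\theta(w)}2 .
$$
If $w\ge-v$, then $\{b,c\}=\{v,w\}$ and the last fraction is zero. If $w<-v$, then $b=-w$ and $c=-v$, and the fraction equals $(q-v/a)(b-v)\le0$. In both cases the total is at most $\xi(1)-b$.

*The main term.* For $\eta\in\mathbb R$, insert the factor $e^{n\eta(R-u)}=1$ in the sum over pairs, and then drop the constraint $R=u$. The sum now factorizes over sites. The main term of Lemma 1, divided by $n$, is thus at most $L(\eta)-\eta u$, where
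$$
L(\eta)=2\,\mathbb E\log\mathbb E'e^{\ell(\eta)/2},\qquad
\ell(\eta)=\log\sum_{\epsilon_1,\epsilon_2=\pm1}e^{\epsilon_1Y_1+\epsilon_2Y_2+\eta\epsilon_1\epsilon_2}.
$$
We have $e^{\ell(0)}=4\cosh Y_1\cosh Y_2$ and $\ell'(0)=\tanh Y_1\tanh Y_2$. Either $X'=0$ or $\cosh Y_2=\cosh Y_1$, and in both cases
$$
L(0)=2\psi(v)+b-v,\qquad L'(0)=g(w).
$$
Moreover $\ell''=1-(\ell')^2$, so
$$
L''\le\mathbb E\,\frac{\mathbb E'\big[(\ell''+\frac12(\ell')^2)e^{\ell/2}\big]}{\mathbb E'e^{\ell/2}}\le1 .
$$
With $\eta=u-g(w)$, Taylor's formula gives $L(\eta)-\eta u\le L(0)-\frac12(u-g(w))^2$.

Adding the two bounds, we obtain
$$
\frac1n\mathbb E\log Z_u\le2\psi(v)+\xi(1)-v-\frac12(u-g(w))^2=2P(a)-\frac12(u-g(w))^2.
$$
By Lemma 2(i), $|g(w)-q|\le\gamma|w-v|=a\gamma|u-q|$. Hence $|u-g(w)|\ge(1-a\gamma)|u-q|$, which proves (5).

**Step 2: Grönwall's inequality.** Let $D_n(a)=P(a)-\frac1n\mathbb E\log\sum_\sigma e^{K_a(\sigma)}$, so that $D_n(0)=0$. Let $\langle\cdot\rangle$ denote the average over two independent samples from the Gibbs measure of $K_a$.

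With $t=a\gamma$, the process $K_a$ has the law of $\sqrt t\,K_{1/\gamma}+\sqrt{1-t}\,K_0$, where the summands are independent. Thus (1) with $V=0$ gives
$$
D_n'(a)=\tfrac14\mathbb E\langle(R-q)^2\rangle\in[0,1]\qquad(0<a<1/\gamma).\tag{6}
$$

Fix $a_0\in(0,1/\gamma)$, put $\kappa=\frac12(1-a_0\gamma)^2$, and let $0<a\le a_0$. Each $\log Z_u$ is a Lipschitz function of $(z_{ij},z_i)$ with constant at most $2\sqrt{n(v+1/\gamma)}$. By Gaussian concentration and (5),
$$
\frac1n\mathbb E\log\sum_uZ_ue^{n\kappa(u-q)^2}
\le\max_u\Big(\frac1n\mathbb E\log Z_u+\kappa(u-q)^2\Big)+\varepsilon_n\le2P(a)+\varepsilon_n,
$$
where $\varepsilon_n=O(\sqrt{(\log n)/n})$ does not depend on $a$. Jensen's inequality now gives
$$
4\kappa D_n'(a)\le\frac1n\mathbb E\log\big\langle e^{n\kappa(R-q)^2}\big\rangle\le2D_n(a)+\varepsilon_n .
$$
By Grönwall's inequality, $D_n(a_0)\to0$.

Finally, (6) gives $0\le D_n(a)\le D_n(a_0)+1/\gamma-a_0$ for every $a\in[0,1/\gamma]$. Let $n\to\infty$, and then let $a_0\uparrow1/\gamma$. ∎

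## 4. Proof of the theorem

From now on, $R$ is the vector of overlaps $R_s=|I_s|^{-1}\sum_{i\in I_s}\sigma_i^1\sigma_i^2$. The covariance of $H_N$ is $N[\tau^2\cdot R+\frac12Q(R)]+o(N)$, uniformly in the configurations. For any $p\in[0,1]^{\mathscr S}$, up to an additive constant, this equals
$$
N\big[v\cdot R+\tfrac12Q(R-p)\big]+o(N),\qquad\text{where } v=\tau^2+Ap.\tag{7}
$$

### 4.1. The lower bound: decoupling the species

Assume $\rho(\Gamma A)\le1$. Take $p=q^*$ in (7), so that $f(v_s)=q_s^*$ and $\gamma(v_s)=\Gamma_{ss}$. The self-adjoint matrix $\Gamma^{1/2}A\Gamma^{1/2}$ is similar to $\Gamma A$, so its eigenvalues are at most $1$. Equivalently,
$$
Q(x)\le\widetilde Q(x):=x\cdot\Gamma^{-1}x\qquad\text{for all }x\in\mathbb R^{\mathscr S}.\tag{8}
$$

On the spins of each species $s$, put an independent Hamiltonian from Section 3, with parameters $n=|I_s|$, $v=v_s$ and $a=1/\gamma(v_s)$. Let $K$ be the sum of these Hamiltonians. By (4), the covariance of $K$ is (7) with $\widetilde Q$ in place of $Q$, again up to a constant.

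Apply Lemma 1 with $H=K$, $U=H_N$, $V=0$ and $m=1$. By (8),
$$
\frac1N\mathbb E\log\sum_\sigma e^{K(\sigma)}\le\mathbb EF_N+\tfrac14(\widetilde Q-Q)(\mathbf 1-q^*)+o(1).
$$
By Proposition 3, the left side converges to $\sum_s\lambda_s\psi(v_s)+\frac14\widetilde Q(\mathbf 1-q^*)$. Therefore
$$
\liminf_N\mathbb EF_N\ge\mathsf{RS}(q^*).\tag{9}
$$
This bound does not require $\Delta^2$ to be positive semidefinite.

### 4.2. The upper bound

We next derive the one-step bound of [2, 7]. Let $p\in[0,1]^{\mathscr S}$ and $x\succeq0$, and put $v=\tau^2+Ap$ and $\delta=Ax\succeq0$. Apply Lemma 1 with
$$
H=H_N,\qquad U=\sum_s\sum_{i\in I_s}\sqrt{v_s}\,z_i\sigma_i,\qquad V=\sum_s\sum_{i\in I_s}\sqrt{\delta_s}\,z_i'\sigma_i .
$$
By (7) and $Q\ge0$, up to uniform $o(1)$ errors,
$$
\begin{aligned}
(C_0-C)/N&=-\tfrac12Q(R-p)\le0,\\
(C_1-C)/N&=\delta\cdot R-\tfrac12Q(R-p)=\delta\cdot(p+\tfrac x2)-\tfrac12Q(R-p-x)\le\delta\cdot(p+\tfrac x2).
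\end{aligned}
$$
Write
$$
\Psi_s(m)=\frac1m\mathbb E\log\mathbb E'\big(2\cosh(\sqrt{v_s}\,z+\sqrt{\delta_s}\,z')\big)^m,
$$
where $\mathbb E'$ integrates $z'$. For $0<m\le1$ we get
$$
\limsup_N\mathbb EF_N\le B(m):=\sum_s\lambda_s\Psi_s(m)+\frac14Q(\mathbf 1-p)-\frac12\,\delta\cdot\mathbf 1+\frac{1-m}2\,\delta\cdot\Big(p+\frac x2\Big).\tag{10}
$$
Since $\Psi_s(1)=\psi(v_s)+\delta_s/2$, we have $B(1)=\mathsf{RS}(p)$. Hence $\limsup_N\mathbb EF_N\le\min\mathsf{RS}$. Together with (9), this proves (a).

### 4.3. Beyond the AT surface

We first show that *some minimizer of $\mathsf{RS}$ is a fixed point of $T$*. Let $p_0$ be any minimizer, and put $p=T(p_0)$. Since $\psi$ is concave and $\psi'=(1-f)/2$,
$$
\mathsf{RS}(p)-\mathsf{RS}(p_0)\le\tfrac12(\mathbf 1-p)\cdot A(p-p_0)+\tfrac14Q(\mathbf 1-p)-\tfrac14Q(\mathbf 1-p_0)=-\tfrac14Q(p-p_0).
$$
As $Q\ge0$, the point $p$ is also a minimizer, and $Q(p-p_0)=0$. Thus $Ap=Ap_0$, and so $T(p)=T(p_0)=p$.

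Use this $p$ in (10). Then $B(1)=\min\mathsf{RS}$ and $f(v_s)=p_s$. Also $p\preceq q^*$, so $\gamma(v_s)\ge\Gamma_{ss}$.

Now assume $\rho:=\rho(\Gamma A)>1$. Choose a nonzero $y\succeq0$ with $\Gamma Ay=\rho y$. Take $x=\varepsilon y$ with $\varepsilon>0$, so that $\delta=\varepsilon\rho\,\Gamma^{-1}y$. Following Toninelli [14] and [3, 6], we differentiate $B$ at $m=1$.

Use the notation of Section 2 with $v=v_s$. Formula (3) with $k=\log2\cosh$ reads $\frac d{dw}\mathbb E_wk(Y_1)=\frac12(1+g_{v_s}(w))$. Hence
$$
\Psi_s'(1)=\mathbb E_{v_s+\delta_s}[\log2\cosh Y_1]-\psi(v_s)-\frac{\delta_s}2
=\frac12\int_{v_s}^{v_s+\delta_s}g_{v_s}(w)\,dw .
$$
By Lemma 2(i), this equals $\frac12p_s\delta_s+\frac14\gamma(v_s)\delta_s^2+o(\varepsilon^2)$ as $\varepsilon\downarrow0$. It follows that
$$
\begin{aligned}
B'(1)&=\sum_s\lambda_s\Psi_s'(1)-\frac12\,\delta\cdot\Big(p+\frac x2\Big)\\
&\ge\frac14\,\delta\cdot(\Gamma\delta-x)+o(\varepsilon^2)
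=\frac{\varepsilon^2}4\,\rho(\rho-1)\;y\cdot\Gamma^{-1}y+o(\varepsilon^2).
\end{aligned}
$$
Fix $\varepsilon$ so small that $B'(1)>0$. Then $B(m)<B(1)=\min\mathsf{RS}$ for some $m\in(0,1)$, and (10) proves (b). ∎

## 5. Proof of the corollary

Let $\tau^2=0$. If $\rho(A)\le1$, then $\rho(\Gamma A)\le1$, because $0\preceq\Gamma A\preceq A$ entrywise.

Conversely, suppose $\rho(\Gamma A)\le1$, and put $v=Aq^*$. Taking $x=q^*$ in (8) gives
$$
\sum_s\lambda_sq_s^*\Big(v_s-\frac{q_s^*}{\gamma(v_s)}\Big)\le0 .
$$
If $q_s^*=f(v_s)>0$, then $v_s>0$, and the corresponding term is strictly positive by Lemma 2(ii). All other terms vanish. Hence $q^*=0$, so $\Gamma=I$ and $\rho(A)\le1$. ∎
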